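\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the Cheeger inequality\\ on triangulated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jost and Zhang attached a Cheeger constant $h$ to the $d$-faces of a simplicial complex and compared it with the first nontrivial eigenvalue $\lambda$ of the normalized up-Laplacian. Their main theorem states that $h^2/C\le\lambda\le Ch$ for all uniform triangulations of a closed oriented $(d+1)$-manifold. We give a short, self-contained proof. Both quantities are read off from the $\ell^q$-Poincar\'e constants of the dual graph, and we estimate these for all $q$ at once. One bound comes from following a random geodesic, the other from a distance function. The argument shows that $\lambda$ is in fact comparable to $h^2$, and it covers the $p$-Laplacians as well.
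\end{abstract}

\tableofcontents

\section{Introduction and Background}

A small eigenvalue of a Laplacian signals a bottleneck in the underlying space. Cheeger \cite{Cheeger} and Buser \cite{Buser} made this quantitative for Riemannian manifolds, and Dodziuk \cite{Dodziuk} and Alon and Milman \cite{AM} did so for graphs. On a simplicial complex there is a Laplacian in every degree, due to Eckmann \cite{Eckmann}, and it is much less clear what should count as a bottleneck.

Jost and Zhang \cite{JZ} proposed a constant $h(\Sigma_d)$ that measures the $\ell^1$-cost of filling real coboundaries. Their main result \cite[Theorem 2.3]{JZ} concerns the uniform triangulations $\Sigma$ of a fixed closed oriented Riemannian manifold of dimension $d+1$. It asserts that the first nontrivial eigenvalue $\lambda$ of the normalized $d$-th up-Laplacian satisfies
\begin{equation}\label{eq:JZ}
\frac{h^2(\Sigma_d)}{C}\le\lambda\le C\,h(\Sigma_d),
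\end{equation}
with $C$ independent of $\Sigma$. Their proof combines the Cheeger inequality for graphs, an adaptation of the convergence theory for Cheeger cuts on point clouds \cite{GTS,GTMT}, and a duality theory for nonlinear eigenproblems \cite{JZext}.

Here we derive \eqref{eq:JZ} from one estimate. Let $\mu_q$ be the best constant in the $\ell^q$-Poincar\'e inequality on the dual graph of $\Sigma$. Linear algebra shows that either $h(\Sigma_d)=\lambda=0$, or $h(\Sigma_d)=\mu_\infty/2$ and $\lambda=\mu_2^2/2$. We prove that \emph{every $\mu_q$ is comparable to the mesh size}. This has two consequences.
\begin{itemize}
\item Inequality \eqref{eq:JZ} holds under its original hypotheses, and the upper bound improves to $C\,h^2(\Sigma_d)$ (Theorem \ref{thm:main}).
\item The first nontrivial eigenvalue of the up $p$-Laplacian is comparable to $h^p(\Sigma_d)$ (Theorem \ref{thm:p}).
\end{itemize}
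No result of \cite{JZ} is used. The rest of this section fixes notation, describes related work, and states the textbook facts on which the proof rests.

\subsection{Simplicial complexes}

Let $\Sigma$ be a finite simplicial complex, let $\Sigma_j$ be its set of $j$-simplices, and orient each simplex. All coefficients are real. We identify the cochain space $C^j$ with $\R^{\Sigma_j}$ and write $\delta_j:C^j\to C^{j+1}$ for the coboundary map. The image of $\delta_{-1}$ consists of the constants, so that $\ker\delta_d/\im\delta_{d-1}$ is the reduced cohomology $\tilde H^d(\Sigma;\R)$.

The degree $\deg\tau$ of $\tau\in\Sigma_d$ is the number of $(d+1)$-simplices containing $\tau$, and we assume that it is positive. Besides the unweighted norms $\|\cdot\|_p$ we use
\[
\|\phi\|_{p,\deg}^p=\sum_{\tau\in\Sigma_d}\deg\tau\,|\phi(\tau)|^p .
\]
The normalized up-Laplacian is $\Delta_d^{up}=\delta_d^*\delta_d$, where the adjoint refers to $\|\cdot\|_{2,\deg}$ on $C^d$ and $\|\cdot\|_2$ on $C^{d+1}$. It vanishes on $\im\delta_{d-1}$. Its \emph{first nontrivial eigenvalue} $\lambda_{I_d}(\Delta_d^{up})$, with $I_d=\dim\im\delta_{d-1}+1$, is its least eigenvalue on the orthogonal complement of that subspace.

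\subsection{Cheeger constants and inequalities}\label{sec:cheeger}

For $1\le p<\infty$ put
\begin{equation}\label{eq:def}
\lambda^{(p)}=\min_{\phi\in C^d\setminus\im\delta_{d-1}}\;
\frac{\|\delta_d\phi\|_p^p}{\min\limits_{\psi\in\im\delta_{d-1}}\|\phi+\psi\|_{p,\deg}^p}.
\end{equation}
For $p=2$ the inner minimum is attained at the orthogonal projection of $\phi$ onto $(\im\delta_{d-1})^\perp$. Hence $\lambda^{(2)}=\lambda_{I_d}(\Delta_d^{up})$ by Rayleigh's principle. For $p=1$ we obtain the \emph{Cheeger constant} of Jost and Zhang,
\[
h(\Sigma_d):=\lambda^{(1)}.
\]
This is formulation (D4) in \cite[Section 2.2]{JZ}. Since $\|\delta_d\phi\|_1=\|\delta_d(\phi+\psi)\|_1\le\|\phi+\psi\|_{1,\deg}$, we always have $h(\Sigma_d)\le1$.

Other constants had been studied before. The one defined with $\mathbb Z_2$-cochains does not obey a general Cheeger inequality \cite{SKM}, and the one of Parzanchevski, Rosenthal and Tessler \cite{PRT} is suited to complexes with a complete skeleton. In codimension one, it is customary to pass to the dual graph. This is done in \cite{SKM} and \cite{JZ}, and recently by Botnan and Dong \cite{BD} for persistent Laplacians on pseudomanifolds. Our first step is the same, and it rests on a classical case of the duality used in \cite{JZ}.

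The remaining step belongs to the theory of discretizations of manifolds. For graphs built on nets, eigenvalues were compared with those of the Laplace--Beltrami operator by Fujiwara \cite{Fujiwara}, Mantuano \cite{Mantuano}, and Burago, Ivanov and Kurylev \cite{BIK}. Poincar\'e inequalities were transferred between manifolds and nets by Coulhon and Saloff-Coste \cite{CSC}. In view of these works, the order of magnitude that we find for $\mu_q$ is the expected one, but we shall not need their theorems.

Two ideas are borrowed. Bounding a Poincar\'e constant by averaging over paths is the method of Diaconis and Stroock \cite{DS}, whose Riemannian counterpart is the segment inequality of Cheeger and Colding \cite{CC}. Evaluating such an average by Liouville's theorem is the device of \cite[Lemma 3.3]{BIK}, where it is applied to smooth functions and short geodesics. We apply it to step functions and to geodesics that cross the whole manifold.

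\subsection{Triangulated manifolds and their dual graphs}

From now on $M$ is a closed, connected, oriented Riemannian manifold of dimension $m=d+1$, and $\Sigma$ triangulates $M$. We regard the simplices as closed subsets of $M$ and call the $m$-simplices \emph{cells}.

Every $\tau\in\Sigma_d$ lies in exactly two cells, so $\deg\tau=2$. If the cells carry the orientation of $M$, these two cells $\tau^+$ and $\tau^-$ induce opposite orientations on $\tau$; see \cite[Chapter 8]{Munkres}. The \emph{dual graph} $G$ has the cells as vertices, and each $\tau\in\Sigma_d$ is an edge joining $\tau^+$ to $\tau^-$. The transpose $\partial=\delta_d^\top$ is then the gradient on $G$:
\[
\partial f(\tau)=f(\tau^+)-f(\tau^-),\qquad f:\Sigma_m\to\R .
\]

\begin{lemma}\label{lem:path}
Let $U\subset M$ be open and connected. Any two cells $\sigma,\sigma'$ that meet $U$ are joined by a path in $G$ all of whose edges, viewed as $d$-simplices, meet $U$.
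\end{lemma}

\begin{proof}
Let $W$ be $U$ with the $(m-2)$-skeleton removed. It is connected, because a subset of dimension at most $m-2$ cannot disconnect a connected $m$-manifold \cite[Theorem IV.4, Corollary 1]{HW}. Let $X$ be the union of the cells that can be reached from $\sigma$ by such a path, and $Y$ the union of the other cells. These closed sets cover $W$. They have no common point in $W$, since two distinct cells through a point of $W$ share a $d$-simplex containing that point. Both $\sigma$ and $\sigma'$ meet $W$, as each cell is the closure of its interior. Hence $Y$ misses $W$, and $\sigma'$ can be reached.
\end{proof}

Taking $U=M$ shows that $G$ is connected, so $\ker\partial$ consists of the constants. For $1\le q\le\infty$ we define the Poincar\'e constant
\[
\mu_q=\min_{f\text{ nonconstant}}\frac{\|\partial f\|_q}{\min_{t\in\R}\|f-t\|_q}>0 .
\]

\subsection{Geodesics}

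Write $R=\diam M$ and $V=\vol M$. Let $B(x,r)$ be the closed ball in $M$, and let $\omega$ be the volume of the unit ball in $\R^m$. On the compact set
\[
\Omega=\{(x,v):x\in M,\ v\in T_xM,\ |v|\le R\}
\]
we use the measure $dv\,dx$, where $dv$ is Lebesgue measure on $T_xM$ and $dx$ is Riemannian volume. Let $J$ be the maximum over $\Omega$ of the absolute Jacobian of $\exp_x$ at $v$, and put $b=J\omega$. We need two classical facts; see \cite{Chavel}. In both, $u\ge0$ is a Borel function on $M$.

First, by the Hopf--Rinow theorem, $\exp_x$ maps $\{|v|\le r\}$ onto $B(x,r)$. Changing variables gives
\begin{equation}\label{eq:exp}
\int_M u(y)\,dy\le J\int_{|v|\le R}u(\exp_xv)\,dv,
\qquad
\vol B(x,r)\le b\,r^m\quad(r>0).
\end{equation}
Second, by Liouville's theorem, the geodesic flow preserves $dv\,dx$. It also preserves $\Omega$, and so
\begin{equation}\label{eq:liouville}
\int_\Omega u(\exp_x(sv))\,dv\,dx=\omega R^m\int_Mu(x)\,dx\qquad\text{for every }s\in\R .
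\end{equation}

\section{The Cheeger inequality on the $d$-faces of a triangulated manifold}

\subsection{The spectral gap at $0$}

We use the notion of uniformity from \cite{JZ}. The volume of a cell $\sigma$ is taken to be that of its interior $\sigma^\circ$; for smooth or Lipschitz triangulations this makes no difference.

\begin{defn}
Let $c>1$. A triangulation of $M$ is \emph{$c$-uniform} if the ratios $\diam\sigma/\diam\sigma'$ and $\diam\sigma/\vol(\sigma^\circ)^{1/m}$ lie in $(1/c,c)$ for all cells $\sigma,\sigma'$. A family of triangulations is \emph{uniform}, with parameters $N$ and $c$, if each member is $c$-uniform or has fewer than $N$ vertices.
\end{defn}

\begin{theorem}\label{thm:main}
Let $\mathcal T$ be a uniform family of triangulations of $M$ with parameters $N$ and $c$. There is a constant $C=C(M,N,c)$ such that every complex $\Sigma$ isomorphic to a member of $\mathcal T$ satisfies
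\[
\frac{h^2(\Sigma_d)}{C}\le\lambda_{I_d}(\Delta_d^{up})\le C\,h^2(\Sigma_d)\le C\,h(\Sigma_d).
\]
Moreover, $h(\Sigma_d)>0$ if and only if $\tilde H^d(M;\R)=0$. For $d\ge1$ this is equivalent to $H_1(M;\R)=0$.
\end{theorem}

\begin{proof}
All quantities are invariant under isomorphism, so we take $\Sigma\in\mathcal T$.

\medskip
\noindent\textbf{Claim 1.} \emph{Let $1\le p<\infty$ and $1/p+1/q=1$. If $\tilde H^d(M;\R)\ne0$, then $\lambda^{(p)}=0$. Otherwise $\lambda^{(p)}=\mu_q^p/2>0$.}

\smallskip
In the first case, insert into \eqref{eq:def} a cocycle that is not a coboundary. In the second case $\im\delta_{d-1}=\ker\delta_d$. As all degrees equal $2$,
\[
(2\lambda^{(p)})^{1/p}
=\min_{\phi\notin\ker\delta_d}\frac{\|\delta_d\phi\|_p}{\dist_p(\phi,\ker\delta_d)}
=\min_{f\notin\ker\partial}\frac{\|\partial f\|_q}{\dist_q(f,\ker\partial)}=\mu_q .
\]
Here $\dist_p$ is the $\ell^p$-distance, and the middle equality is the elementary Lemma \ref{lem:dual} below.

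\medskip
\noindent\textbf{Claim 2.} \emph{Suppose that $\Sigma$ is $c$-uniform and that its mesh $\epsilon=\max_\sigma\diam\sigma$ is at most $R/4$. Then $\epsilon/C_0\le\mu_q\le C_0\,\epsilon$ for all $1\le q\le\infty$, where $C_0$ depends only on $M$ and $c$.}

\smallskip
Put
\[
w=(\epsilon/c^2)^m,\qquad K=(m+1)\,b\,(2c^2)^m,\qquad\text{so that}\quad (m+1)\,b\,(2\epsilon)^m=Kw .
\]
By uniformity, the cells have disjoint interiors of volume at least $w$. A cell that meets $B(x,\epsilon)$ lies in $B(x,2\epsilon)$, so by \eqref{eq:exp} there are at most $K/(m+1)$ such cells. Each has $m+1$ facets. Thus $K\ge1$, and
\begin{equation}\label{eq:count}
\text{every ball $B(x,\epsilon)$ meets at most $K$ of the $d$-simplices.}
\end{equation}

\smallskip
\noindent\emph{The lower bound.} Let $f:\Sigma_m\to\R$ and $q<\infty$. For $x\in M$ put $F(x)=f(\sigma)$, where $\sigma$ is the first cell containing $x$ in some fixed enumeration, and put
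\[
g(x)=\sum_{\tau\in\Sigma_d:\ \dist(x,\tau)<\epsilon}|\partial f(\tau)| .
\]
Lemma \ref{lem:path}, applied to the open ball of radius $\epsilon$ about $x$, gives
\begin{equation}\label{eq:step}
|F(x)-F(y)|\le g(x)\qquad\text{whenever }\dist(x,y)<\epsilon .
\end{equation}
The $\epsilon$-neighbourhood of a $d$-simplex lies in a ball of radius $2\epsilon$, so its volume is at most $Kw$. Hence, by \eqref{eq:count} and H\"older's inequality,
\begin{equation}\label{eq:g}
\int_Mg^q\le K^{q-1}\cdot Kw\sum_{\tau\in\Sigma_d}|\partial f(\tau)|^q=K^qw\,\|\partial f\|_q^q .
\end{equation}

Choose an integer $k$ with $R/\epsilon<k\le2R/\epsilon$. For $(x,v)\in\Omega$, consecutive points of the sequence $x_j=\exp_x(jv/k)$, $0\le j\le k$, are less than $\epsilon$ apart. Summing \eqref{eq:step} along this sequence and using H\"older's inequality, we get
\begin{equation}\label{eq:chain}
|F(x)-F(\exp_xv)|^q\le k^{q-1}\sum_{j=0}^{k-1}g(x_j)^q .
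\end{equation}
Let $t$ be the mean of $F$ over $M$. Since $F=f(\sigma)$ on $\sigma^\circ$,
\begin{align*}
w\,\|f-t\|_q^q\le\int_M|F-t|^q
&\le\frac1V\int_M\int_M|F(x)-F(y)|^q\,dy\,dx&&\text{by Jensen's inequality}\\
&\le\frac JV\int_\Omega|F(x)-F(\exp_xv)|^q\,dv\,dx&&\text{by \eqref{eq:exp}}\\
&\le\frac{bR^m}{V}\,k^q\int_Mg^q&&\text{by \eqref{eq:chain} and \eqref{eq:liouville}}\\
&\le\frac{bR^m}{V}\,(kK)^q\,w\,\|\partial f\|_q^q&&\text{by \eqref{eq:g}.}
\end{align*}
We have $bR^m/V\ge1$ by \eqref{eq:exp}. Cancelling $w$ and taking $q$-th roots therefore yields
\[
\|f-t\|_q\le\frac{2KbR^{m+1}}{V\epsilon}\,\|\partial f\|_q .
\]
Neither $t$ nor the constant depends on $q$, so this also holds for $q=\infty$.

\smallskip
\noindent\emph{The upper bound.} Fix $a,a'\in M$ at distance $R$, and let $V_0$ be the smaller of the volumes of $B(a,R/4)$ and $B(a',R/4)$. Take $f(\sigma)=\dist(a,\sigma)$. Adjacent cells intersect, so $|\partial f|\le\epsilon$ on each of the at most $(m+1)V/w$ edges of $G$.

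We have $f\le R/4$ on the cells meeting the first ball, and $f\ge3R/4-\epsilon\ge R/2$ on those meeting the second. So for any $t\in\R$ we have $|f-t|\ge R/8$ throughout one of these two families. Each family covers its ball by sets of volume at most $b\epsilon^m$, and hence has at least $V_0/(b\epsilon^m)$ members. It follows that
\[
\mu_q\le\frac{8\epsilon}{R}\left(\frac{(m+1)V}{w}\cdot\frac{b\epsilon^m}{V_0}\right)^{1/q}
\le\frac{8\epsilon}{R}\left(\frac{KV}{V_0}\right)^{1/q}\le\frac{8KV}{RV_0}\,\epsilon .
\]
This proves Claim 2.

\medskip
A member of $\mathcal T$ not covered by Claim 2 has fewer than $N$ vertices or at most $V(4c^2/R)^m$ cells. There are finitely many such complexes up to isomorphism. On each of them, the norms $\|\cdot\|_q$ and $\|\cdot\|_\infty$ agree up to a factor independent of $q$. Together with Claim 2, this gives a constant $C_1=C_1(M,N,c)$ such that
\begin{equation}\label{eq:all}
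\mu_\infty/C_1\le\mu_q\le C_1\,\mu_\infty\qquad\text{for all }\Sigma\in\mathcal T\text{ and }1\le q\le\infty .
\end{equation}
By Claim 1, either $\tilde H^d(M;\R)\neq0$ and $h(\Sigma_d)=\lambda^{(2)}=0$, or $\tilde H^d(M;\R)=0$ and
\[
h(\Sigma_d)=\mu_\infty/2>0,\qquad\lambda^{(2)}=\mu_2^2/2=2\,(\mu_2/\mu_\infty)^2\,h^2(\Sigma_d).
\]
As $h(\Sigma_d)\le1$, the inequalities hold with $C=2C_1^2$. Finally, for $d\ge1$, Poincar\'e duality gives $\tilde H^d(M;\R)\cong H_1(M;\R)$.
\end{proof}

\begin{remark}
We comment on the conventions in the statement.
\begin{itemize}
\item In \cite{JZ} the positivity criterion is written as $H_1(M)=0$. Real coefficients are meant, as $\R P^3$ shows. For $d=0$, where $M$ is a circle, the criterion takes that form only if one sets $\delta_{-1}=0$ and uses unreduced cohomology. The proof above works with either convention.
\item Connectedness of $M$ is a standing assumption in \cite{JZ}, and it costs nothing. For $d\ge1$, $\lambda^{(p)}$ is the minimum of its values on the components.
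\item If $\im\delta_{d-1}$ is replaced by $\ker\delta_d$ in \eqref{eq:def}, the formula $\lambda^{(p)}=\mu_q^p/2$ holds whatever the homology of $M$. So the first \emph{nonzero} eigenvalue is always comparable to the square of the corresponding $\ell^1$-constant.
\end{itemize}
\end{remark}

\subsection{The duality used in the proof}

The next lemma says that a matrix and its transpose have the same reduced minimum modulus. It is classical \cite[Chapter IV, \S5]{Kato}, and we include the proof.

\begin{lemma}\label{lem:dual}
For a nonzero real matrix $A$ and $1\le p\le\infty$, let
\[
\kappa_p(A)=\min_{x\notin\ker A}\frac{\|Ax\|_p}{\dist_p(x,\ker A)} .
\]
If $1/p+1/q=1$, then $\kappa_p(A)=\kappa_q(A^\top)$.
\end{lemma}

\begin{proof}
The quotient is a ratio of two norms on a finite-dimensional space, so its minimum exists and is positive. By the Hahn--Banach theorem, $\dist_p(x,\ker A)$ is the maximum of $\langle x,z\rangle/\|z\|_q$ over nonzero $z\in(\ker A)^\perp=\im A^\top$. Therefore
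\[
\frac1{\kappa_p(A)}=\max_{x\notin\ker A,\ y\notin\ker A^\top}\frac{\langle Ax,y\rangle}{\|Ax\|_p\,\|A^\top y\|_q}.
\]
The right side is unchanged when $(A,p,x)$ and $(A^\top,q,y)$ are exchanged.
\end{proof}

\section{The Cheeger inequality for $p$-Laplacians}

In \cite[Section 3]{JZ}, the number $\lambda^{(p)}$ of \eqref{eq:def} is the first nontrivial eigenvalue $\lambda_{I_d}(\Delta^{up}_{d,p})$ of the normalized up $p$-Laplacian. Theorem 3.2 there places it between constant multiples of $h^p(\Sigma_d)$ and $h^{p-1}(\Sigma_d)$. Since $h(\Sigma_d)\le1$, the following statement implies that theorem.

\begin{theorem}\label{thm:p}
Under the hypotheses of Theorem \ref{thm:main}, there is a constant $C=C(M,N,c)$ such that, for all $1\le p<\infty$,
\[
h(\Sigma_d)/C\le\lambda_{I_d}(\Delta^{up}_{d,p})^{1/p}\le C\,h(\Sigma_d).
\]
\end{theorem}

\begin{proof}
By Claim 1, either all three terms vanish, or
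\[
(\lambda^{(p)})^{1/p}=2^{1-1/p}\,(\mu_q/\mu_\infty)\,h(\Sigma_d),
\]
where $q$ is conjugate to $p$. By \eqref{eq:all} we may take $C=2C_1$.
\end{proof}

\section{Discussions and Remarks}

The proof in \cite{JZ} passes through two auxiliary isoperimetric constants, that of the dual graph and that of $M$. It links the first to the eigenvalue by the graph Cheeger inequality, and to the second by an approximation theorem for cuts. The diameter of the dual graph is estimated separately. In the present proof no cut is considered, and the diameter estimate is simply the case $q=\infty$ of Claim 2.

The route through the discretization theorems mentioned in Section \ref{sec:cheeger} is also longer. There one turns functions on the graph into Sobolev functions and appeals to the spectral gap or the Poincar\'e inequality of $M$, and the dual graph must still be compared with a net. Identity \eqref{eq:liouville} applies directly to step functions, so these steps are not needed. Nor do we need any control on the shapes of the cells beyond their diameters and volumes.

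The exponent $2$ in Theorem \ref{thm:main} is exact. If $\tilde H^d(M;\R)=0$, Claims 1 and 2 show that along $c$-uniform triangulations with mesh $\epsilon\to0$, the constant $h(\Sigma_d)$ has order $\epsilon$ and the eigenvalue has order $\epsilon^2$. The lower bound in \eqref{eq:JZ} thus gives the true order, while the upper bound loses a factor $\epsilon$.

As in \cite{JZ}, the constants depend on $M$ and on the uniformity parameters, and the result is confined to codimension one. In other degrees the transpose of the coboundary map is in general not the gradient of a graph, and the argument does not apply.

\end{document}
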